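\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}

\title[Degeneracy maps of Siegel modular varieties]{Degeneracy maps and the coherent cohomology of Siegel modular varieties}
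\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diamond, Kassaei and Sasaki showed that the map forgetting an Iwahori level structure at $p$ on a Hilbert modular variety behaves in coherent cohomology like a finite flat map. We study whether this extends to Siegel modular varieties. For the structure sheaf it fails in every genus $g\geq 2$ and for every odd $p$. In particular, the normalization of $\mathcal{A}_g$ at level $\Gamma_0(p)$ is not Cohen--Macaulay, and there are non-liftable mod $p$ forms in all large weights. For the dualizing sheaf we prove the vanishing theorem in genus $2$, for all $p$, at Klingen, Siegel, Iwahori and pro-$p$ Iwahori level.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the higher direct images of coherent sheaves under the maps which forget a level structure at $p$ on an integral model of a Shimura variety.

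For modular curves there are none. If $X$ is a modular curve over $\ZZ_p$ of level prime to $p$ and $Y$ is obtained by adding a $\Gamma_0(p)$-structure, then $\pi:Y\to X$ is finite and flat. Forms on $Y$ are therefore sections of vector bundles on $X$.

In higher dimension $\pi$ usually contracts subvarieties of the special fibre. For Hilbert modular varieties this turns out to be harmless. Diamond, Kassaei and Sasaki \cite{DKS} (for $p$ unramified) and Diamond \cite{Diamond} (in general) established the following properties, where $\omega_Y$ is the dualizing sheaf:
\begin{itemize}
\item[(A)] $\RR^i\pi_\star\omega_Y=0$ for $i>0$,
\item[(B)] $\RR^i\pi_\star\OO_Y=0$ for $i>0$,
\item[(C)] $\pi_\star\OO_Y$ is locally free.
\end{itemize}
Property (C) says that the normalization of $X$ in the generic fibre of $Y$ is flat over $X$, or equivalently that it is Cohen--Macaulay. These results are used in \cite{DKS}, where (A) is proved at pro-$p$ Iwahori level, to study mod $p$ forms with level at $p$, and in \cite{Diamond} to construct integral Hecke operators. The authors of \cite{DKS} ask whether their results belong to a framework valid for more general Shimura varieties.

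\bigskip

We consider this question for Siegel varieties. Let $k=\overline{\FF}_p$, let $W=W(k)$, and let $X$ be the moduli space over $W$ of principally polarized abelian schemes $A$ of dimension $g$ with a full level $N$ structure, where $N\geq 3$ is prime to $p$. For $\emptyset\neq J\subset\{1,\dots,g\}$ we let
$$\pi_J:X_J\to X$$
be the moduli space of chains $(H_j)_{j\in J}$ of totally isotropic finite locally free subgroups of $A[p]$, with $H_j$ of order $p^j$. The sets $\{1\}$, $\{g\}$ and $\{1,\dots,g\}$ give the Klingen level, the Siegel level $\Gamma_0(p)$ and the Iwahori level. In the last case we write $\pi:Y\to X$. Adding Oort--Tate generators of the groups $H_j/H_{j-1}$ gives a model $\pi_1:Y_1\to X$ of pro-$p$ Iwahori level.

Our first result is that (B) and (C) do not extend.

\begin{thm}[Theorem \ref{thm-O}]\label{intro-O}
Assume that $p$ is odd, that $g\geq 2$ and that $J\neq\{1\}$. Then $\RR^1\pi_{J\star}\OO_{X_J}\neq 0$ and $\pi_{J\star}\OO_{X_J}$ is not locally free. The same holds for $\pi_1:Y_1\to X$.
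\end{thm}

Taking $J=\{g\}$, we see that the Hecke correspondence $T_p$ has no normal model which is finite and flat over $X$. The hypothesis on $p$ cannot be dropped: for $g=2$ and $J=\{2\}$, properties (B) and (C) hold exactly when $p=2$ (Proposition \ref{prop-O-two} and Corollary \ref{coro-two}).

The theorem has the following consequence for modular forms. Let $\lambda=\det\omega_A$ be the Hodge line bundle.

\begin{coro}[Corollary \ref{coro-lift}]
Under the same assumptions, the reduction map
$$\HH^0(X_J,\lambda^\kappa)\to\HH^0(X_J\otimes_Wk,\lambda^\kappa)$$
fails to be surjective for every sufficiently large weight $\kappa$.
\end{coro}

Since (A) and (B) are proved together in the Hilbert case, one might expect (A) to fail as well. Our second result is that it holds for Siegel threefolds, including at the level considered in \cite{DKS}.

\begin{thm}[Theorem \ref{thm-omega}]\label{intro-omega}
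Let $g=2$ and let $p$ be any prime. Then for all $i>0$ and all $J$ we have
$$\RR^i\pi_{1\star}\omega_{Y_1}=0\quad\text{and}\quad\RR^i\pi_{J\star}\omega_{X_J}=0.$$
\end{thm}

\begin{rem}
We do not decide whether (A) holds for $g\geq 3$. The fibres of $\pi$ can then have dimension greater than one, and our proof does not apply.
\end{rem}

Both theorems come from the fibre of $X_{\{2\}}\to X$ over a superspecial abelian surface. This fibre consists of $p+1$ lines through a point. The lines are the families of Moret-Bailly \cite{MB}, and the count goes back to Katsura and Oort \cite{KO}; see also \cite{CN} and \cite{Yu} for the geometry of these special fibres. We show that the tangent directions of the lines lie on a conic. For $p\geq 3$ they are thus linearly dependent, and the fibre has positive arithmetic genus. This gives Theorem \ref{intro-O}.

For Theorem \ref{intro-omega} we must show that the dualizing sheaf is positive enough to compensate for this genus. We express it in terms of Oort--Tate line bundles by computing the divisor of the fundamental class at the generic points of the special fibre. This reduction to codimension one is the technique used by Fakhruddin and Pilloni \cite{FP} to normalize Hecke correspondences. The resulting line bundles have enough sections to separate the $p+1$ lines from each other.

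\subsection{Organisation of the paper}
Section \ref{sec-prelim} contains some lemmas on curves and on group schemes of order $p$. In Section \ref{sec-models} we recall the properties of the integral models and compute the dualizing sheaf in genus $2$. The fibres are described in Section \ref{sec-fibres}. Section \ref{sec-O} treats the structure sheaf and Section \ref{sec-omega} the dualizing sheaf.

\section{Preliminaries}\label{sec-prelim}

\subsection{Fibres of dimension one}
On a proper $k$-scheme of dimension at most one, the functor $\HH^1$ is right exact on coherent sheaves and kills sheaves with finite support. So a map whose cokernel has finite support is surjective on $\HH^1$, and a surjection whose kernel has finite support is bijective on $\HH^1$. We use this without further comment, along with the following relative version.

\begin{lem}\label{lem-top}
Let $f:Z\to T$ be a proper morphism of noetherian schemes and let $t\in T$ be a closed point with $\dim Z_t\leq 1$. On a neighbourhood of $t$, the functors $\RR^if_\star$ vanish on coherent sheaves for $i\geq 2$ and $\RR^1f_\star$ is right exact. For every coherent sheaf $\Fs$ on $Z$ we have
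$$\RR^1f_\star\Fs\otimes k(t)=\HH^1(Z_t,\Fs|_{Z_t}).$$
\end{lem}

\begin{proof}
The fibres near $t$ have dimension at most one, so the first assertion follows from the theorem on formal functions. Local generators of the ideal of $t$ give an exact sequence $\Fs^{\oplus r}\to\Fs\to\Fs|_{Z_t}\to 0$, to which we apply $\RR^1f_\star$.
\end{proof}

\subsection{Lines through a point}

\begin{lem}\label{lem-lines}
Let $C$ be a reduced curve over $k$ with components $L_1,\dots,L_r$ isomorphic to $\PP^1$. Assume that they all pass through a point $o$ and are otherwise disjoint. Let $d$ be the dimension of the subspace of $T_oC$ spanned by the lines $T_oL_i$. Then $\dim\HH^1(C,\OO_C)\geq r-d$, and $\HH^1(C,\OO_C)=0$ if $d=r$.
\end{lem}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of $\widehat{\OO}_{C,o}$ and let $t_i$ be a parameter of $L_i$ at $o$. The cohomology sequence of the inclusion $\OO_C\to\bigoplus_i\OO_{L_i}$ identifies $\HH^1(C,\OO_C)$ with the cokernel of
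$$\mathfrak{m}\to\bigoplus_{i=1}^r t_ik[[t_i]].$$
Modulo the $t_i^2$ this map has rank $d$, which gives the inequality. If $d=r$, choose $f_i\in\mathfrak{m}$ with $f_i|_{L_j}\equiv\delta_{ij}t_j \bmod t_j^2$. The powers of the $f_i$ then show, by successive approximation, that the map is surjective.
\end{proof}

\subsection{Group schemes of order $p$}\label{sec-OT}
All finite group schemes below are commutative and killed by $p$. A function on such a group is called an \emph{eigenfunction} if it vanishes at the origin and $\FF_p^\times$ acts on it by the Teichm\"uller character.

Let $H$ be locally free of order $p$ over a $\ZZ_p$-scheme $T$, and let $\LL_H$ be its sheaf of eigenfunctions. By \cite{OT}, the sheaf $\LL_H$ is invertible and $\OO_H=\bigoplus_{i=0}^{p-1}\LL_H^i$. There are sections
$$a\in\HH^0(T,\LL_H^{1-p}),\qquad b\in\HH^0(T,\LL_H^{p-1}),\qquad ab\in p\ZZ_p^\times,$$
such that $u^p=au$ for a local generator $u$ of $\LL_H$. The group $H$ is \'etale exactly where $a$ is invertible, and multiplicative exactly where $b$ is invertible.

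The scheme of generators $H^\times\subset H$ is defined by the equation $u^{p-1}=a$ (see \cite{HR}). It is finite flat over $T$, and
\begin{equation}\label{eq-gen}
\OO_{H^\times}=\bigoplus_{i=0}^{p-2}\LL_H^i
\end{equation}
as an $\OO_T$-module.

\begin{lem}\label{lem-OT}
Let $T$ be a $k$-scheme.
\begin{enumerate}
\item If $H\subset\Gamma\times T$ for a finite $k$-group $\Gamma$, then $\LL_H$ is generated by the restrictions of the eigenfunctions of $\Gamma$.
\item The subgroups $H\subset\alpha_p^2\times T$ of order $p$ with $a=0$ are parametrized by $\PP^1$. For the universal one, $\LL_H=\OO(1)$ and $\LL_{\alpha_p^2/H}=\OO(-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point holds because restriction of functions is surjective and $\FF_p^\times$ has order prime to $p$.

For the second, let $u,v$ be the coordinates of $\alpha_p^2$. They are eigenfunctions and they generate the augmentation ideal $I$ of $H$. As $a=0$ we have $\LL_H=I/I^2$, so $u$ and $v$ generate $\LL_H$ and define a map $T\to\PP^1$. On the open set where $v=cu$ in $\LL_H$, the group $H$ is contained in the subgroup with equation $v=cu$. Both have order $p$, so they are equal. The function $v-cu$ is a coordinate on the quotient, and it generates the kernel $\OO(-1)$ of $\OO^{\oplus 2}\to\OO(1)$.
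\end{proof}

\section{Siegel varieties with level at $p$}\label{sec-models}

\subsection{Integral models}
We keep the notation of the introduction. The scheme $X$ is smooth over $W$, and $\lambda$ is ample on $X$ \cite[Chapter V]{FC}. The maps $\pi_J$ are proper, and finite \'etale over the generic fibre. By definition $Y_1$ is the fibre product over $Y$ of the schemes $(H_j/H_{j-1})^\times$ for $1\leq j\leq g$, with $H_0=0$.

The local structure of $X_J$ is given by a local model \cite{dJ}. We need the following facts.

\begin{thm}[G\"ortz \cite{Gortz}, He \cite{He}, Ng\^o--Genestier \cite{NG}]\label{thm-known}
The scheme $X_J$ is flat over $W$, has reduced special fibre, and is Cohen--Macaulay. The ordinary locus is dense in its special fibre.
\end{thm}

The density is proved in \cite{NG} for $Y$, and it follows for $X_J$ because $Y\to X_J$ is surjective. The theorem implies that $X_J$ is normal and that $Y_1$ is Cohen--Macaulay. We denote by $\omega_{X_J}$ and $\omega_{Y_1}$ the dualizing sheaves relative to $W$.

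Let $X^\circ\subset X$ be the union of the generic fibre and the ordinary locus, and let $X_J^\circ$ be its inverse image. The $p$-torsion of an ordinary abelian variety over $k$ has finitely many subgroups. Hence $X_J^\circ\to X^\circ$ is finite, and by Theorem \ref{thm-known}
\begin{equation}\label{eq-codim}
X_J\setminus X_J^\circ\ \text{ has codimension at least $2$ in }X_J.
\end{equation}

\begin{lem}\label{lem-summand}
Let $J\subset J'$ and let $\rho:X_{J'}\to X_J$ be the projection. Then $\OO_{X_J}$ is a direct summand of $\rho_\star\OO_{X_{J'}}$, and $\omega_{X_J}$ is a direct summand of $\rho_\star\omega_{X_{J'}}$. In particular there are injections
$$\RR^1\pi_{J\star}\OO_{X_J}\hookrightarrow\RR^1\pi_{J'\star}\OO_{X_{J'}},\qquad
\RR^1\pi_{J\star}\omega_{X_J}\hookrightarrow\RR^1\pi_{J'\star}\omega_{X_{J'}}.$$
\end{lem}

\begin{proof}
The degree of $\rho$ on the generic fibre is the number of $\FF_p$-points of a flag variety, so it is prime to $p$. Over $X_J^\circ$ the map $\rho$ is a finite map of normal schemes, and the trace splits $\OO\to\rho_\star\OO$. Applying $\mathscr{H}om(-,\omega_{X_J})$ gives the second splitting over $X_J^\circ$. Structure sheaves and dualizing sheaves are Cohen--Macaulay, so both splittings extend by \eqref{eq-codim}. The injections follow from the Leray spectral sequence.
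\end{proof}

\subsection{The dualizing sheaf in genus $2$}
Let $g=2$. We write $(\LL_1,a_1,b_1)$ and $(\LL_2,a_2,b_2)$ for the Oort--Tate data of $H_1$ and $H_2/H_1$ on $Y$.

\begin{proposition}\label{prop-dualizing}
There is an isomorphism
$$\omega_Y\simeq\pi^\star\omega_X\otimes\LL_1^{2(p-1)}\otimes\LL_2^{p-1}.$$
\end{proposition}

\begin{proof}
The sheaf $\omega_Y\otimes\pi^\star\omega_X^{-1}$ is reflexive of rank one. The Jacobian determinant of $\pi$ on the smooth locus extends to a section $\Theta$ of this sheaf, the fundamental class of \cite[\S 2]{FP}. Since $Y$ is normal, it suffices to show that $\Theta$ and $b_1^2b_2$ have the same divisor. Neither vanishes on the generic fibre, so by \eqref{eq-codim} we may work at an ordinary point $y\in Y(k)$.

Let $e_1,e_2$ be a basis of the $p$-adic Tate module of $A_y(k)$. By Serre--Tate theory \cite{Katz}, the completed local ring of $X$ at $\pi(y)$ is
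$$W[[q_{11}-1,\,q_{12}-1,\,q_{22}-1]],\qquad q_{21}=q_{12}.$$
Over this ring $A[p]$ is an extension of $(\ZZ/p)^2$ by $\mu_p^2$, and the fibre over $e_i$ is the scheme of pairs $(z_{i1},z_{i2})$ with $z_{ij}^p=q_{ij}$. Points over $e_1$ and $e_2$ are orthogonal if and only if $z_{12}=z_{21}$.

The multiplicative part and the \'etale quotient of a subgroup deform uniquely. So deforming the flag amounts to choosing some of the $z_{ij}$. If the \'etale quotient of $H_2$ has order $p$, we choose the basis so that it is generated by $e_1$; the multiplicative part of $H_2$ is then the annihilator of $e_1$. The roots to be chosen are as follows.
$$\begin{array}{c|c|c}
H_1 & H_2/H_1 & \text{roots}\\ \hline
\text{multiplicative} & \text{multiplicative} & \text{none}\\
\text{multiplicative} & \text{\'etale} & z_{11}\\
\text{\'etale} & \text{multiplicative} & z_{11},\,z_{12}\\
\text{\'etale} & \text{\'etale} & z_{11},\,z_{12},\,z_{22}
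\end{array}$$
Put $\epsilon_j=1$ if $H_j/H_{j-1}$ is \'etale and $\epsilon_j=0$ otherwise. The table shows that $\widehat{\OO}_{Y,y}$ is obtained by adjoining $p$-th roots of $2\epsilon_1+\epsilon_2$ of the coordinates. Hence $\Theta$ is $p^{2\epsilon_1+\epsilon_2}$ times a generator. On the other hand $b_j$ is $p^{\epsilon_j}$ times a generator, and the two divisors agree.
\end{proof}

\section{The fibres in genus $2$}\label{sec-fibres}

In this section $g=2$. We put $S=X_{\{2\}}$ and let $\rho:Y\to S$ be the projection. We fix $x\in X(k)$, with abelian surface $A$, and put $\Gamma=A[p]$. The scheme-theoretic fibre $S_x$ parametrizes Lagrangian subgroups of $\Gamma$.

Let $M$ be the covariant Dieudonn\'e module of $\Gamma$. It has dimension $4$ and carries a perfect alternating pairing with $\langle Fe,e'\rangle=\langle e,Ve'\rangle^p$. Subgroups of $\Gamma$ correspond to subspaces stable under $F$ and $V$, compatibly with orthogonals.

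\subsection{Tangent spaces}
We write $H^D$ for the Cartier dual of $H$, so that $\Lie(H^D)=\Hom(H,\Ga)$. If $H$ is Lagrangian, then $\Gamma/H=H^D$.

\begin{lem}\label{lem-tangent}
For $H\in S_x(k)$ there is a linear injection
$$T_HS_x\hookrightarrow\Hom(H,\Ga)\otimes_k\Lie(\Gamma/H)=\Lie(H^D)^{\otimes 2}.$$
In particular $\dim T_HS_x\leq 1$ for all but at most one $H$.
\end{lem}

\begin{proof}
Let $H_\varepsilon\subset\Gamma\otimes k[\varepsilon]$ be a first order deformation of $H$. The homomorphism $H_\varepsilon\to(\Gamma/H)\otimes k[\varepsilon]$ is trivial modulo $\varepsilon$. It is therefore given by a derivation at the origin of $\Gamma/H$ with values in the additive functions on $H$. This defines the linear map. If the derivation is zero, then $H_\varepsilon\subset H\otimes k[\varepsilon]$, and equality holds by comparing orders.

The group $H^D$ has order $p^2$. If its Lie algebra has dimension $2$, then it is killed by Frobenius, so $H$ is killed by Verschiebung. The kernel of Verschiebung on $\Gamma$ has order $p^2$, so this determines $H$.
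\end{proof}

\subsection{The lines}
We call a subgroup $\alpha\subset\Gamma$ \emph{special} if $\alpha\simeq\alpha_p$ and $\alpha^\perp/\alpha\simeq\alpha_p^2$. For such an $\alpha$, Lemma \ref{lem-OT} gives a family of subgroups $\alpha\subset H_t\subset\alpha^\perp$ parametrized by $t\in\PP^1$. Each member is isotropic because the pairing on $M$ is alternating, and so the family is isotropic because $\PP^1$ is reduced. The resulting maps
$$\PP^1\to Y_x,\quad t\mapsto(\alpha\subset H_t),\qquad\text{and}\qquad\PP^1\to S_x,\quad t\mapsto H_t,$$
are proper monomorphisms, hence closed immersions. We denote both images by $L_\alpha$. By Lemma \ref{lem-OT},
\begin{equation}\label{eq-degL}
\LL_1|_{L_\alpha}=\OO,\qquad\LL_2|_{L_\alpha}=\OO(1).
\end{equation}

Let $K\subset\Gamma$ be the kernel of Frobenius. It is Lagrangian and defines a point $o\in S_x$. The surface $A$ is superspecial when $K\simeq\alpha_p^2$. In that case the flags $H_1\subset K$ give another line $\Sigma\subset Y_x$, which $\rho$ contracts to $o$, and
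\begin{equation}\label{eq-degSigma}
\LL_1|_\Sigma=\OO(1),\qquad\LL_2|_\Sigma=\OO(-1).
\end{equation}

\begin{proposition}\label{prop-fibres}
The fibres have the following description.
\begin{enumerate}
\item If $A$ has positive $p$-rank, then $Y_x$ and $S_x$ are finite.
\item If $A$ has $p$-rank $0$ and is not superspecial, then $Y_x$ and $S_x$ are supported on a point or on a single line $L_\alpha$.
\item If $A$ is superspecial, there are $p+1$ special subgroups. The fibre $S_x$ is supported on the lines $L_\alpha$, which pass through $o$ and are otherwise disjoint. Their tangent lines at $o$ are pairwise distinct and span a space of dimension $3$. The fibre $Y_x$ is supported on the union of $\Sigma$ and the $L_\alpha$.
\item The scheme $S_x$ is reduced at the generic point of every $L_\alpha$.
\end{enumerate}
In particular, for every $J$, all fibres of $\pi_J$ have dimension at most one.
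\end{proposition}

\begin{proof}
(1) The group $\Gamma$ is the product of an \'etale group, a multiplicative group, and possibly the $p$-torsion of a supersingular elliptic curve. Every subgroup decomposes accordingly, and each factor has finitely many subgroups.

(2) Here $\Gamma$ has a unique subgroup $\alpha$ of order $p$, so every Lagrangian lies between $\alpha$ and $\alpha^\perp$. A local-local group of order $p^2$ other than $\alpha_p^2$ has only one subgroup of order $p$. The claim follows.

(3) Every subgroup of order $p$ lies in $K$. So a Lagrangian $H\neq K$ contains exactly one of them, namely $\alpha=H\cap K$. The group $\alpha^\perp/\alpha$ contains the two distinct subgroups $H/\alpha$ and $K/\alpha$, so $\alpha$ is special. This describes the supports and shows that the lines meet only at $o$.

We next count the special subgroups. The submodule attached to $K$ is $M_0=FM=VM=\ker F=\ker V$. A subgroup $\alpha$ of order $p$ corresponds to a line $\ell\subset M_0$. We have $\ell^\perp=M_0+ke$ for a unique point $[e]\in\PP(M/M_0)$, and $\ell=M_0\cap e^\perp$. Now $\alpha$ is special if and only if $Fe$ and $Ve$ lie in $\ell$. As $\langle Fe,e\rangle=\langle e,Ve\rangle^p$, this is the single condition $\langle Fe,e\rangle=0$. In coordinates it reads
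$$\sum_{1\leq i,j\leq 2}c_{ij}u_i^pu_j=0$$
with $(c_{ij})$ invertible. The partial derivatives of this binary form have no common zero, so it has $p+1$ distinct roots.

Finally, all members of $L_\alpha$ contain $\alpha$ and lie in $\alpha^\perp$. The injection of Lemma \ref{lem-tangent} therefore sends $T_oL_\alpha$ onto the line
$$\Hom(K/\alpha,\Ga)\otimes\Lie(\alpha^\perp/K).$$
Since $\alpha^\perp/K=(K/\alpha)^D$ inside $\Gamma/K=K^D$, this line is spanned by $\xi_\alpha\otimes\xi_\alpha$, where $\xi_\alpha$ is an element of the two-dimensional space $\Hom(K,\Ga)$ with kernel $\alpha$. The $\xi_\alpha$ are pairwise non-proportional. Their squares lie in the three-dimensional space of symmetric tensors, and any three of them form a basis of it.

(4) By Lemma \ref{lem-tangent}, the scheme $S_x$ has embedding dimension one at a general point of $L_\alpha$. It is thus regular there.

The last assertion follows because $Y\to X_J$ is surjective.
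\end{proof}

\section{The structure sheaf}\label{sec-O}

\subsection{The Siegel threefold}

\begin{proposition}\label{prop-O-two}
Let $g=2$. If $p=2$, then $\RR^1\pi_{\{2\}\star}\OO_S=0$. If $p$ is odd, the support of $\RR^1\pi_{\{2\}\star}\OO_S$ is the set of superspecial points, and at each of them this sheaf needs at least $p-2$ generators.
\end{proposition}

\begin{proof}
The sheaf is supported on the special fibre. By Lemma \ref{lem-top} and Proposition \ref{prop-fibres} (4), its fibre at $x\in X(k)$ is
$$\HH^1(S_x,\OO)=\HH^1((S_x)_{\mathrm{red}},\OO).$$
This vanishes in cases (1) and (2) of Proposition \ref{prop-fibres}. In case (3) we apply Lemma \ref{lem-lines} with $r=p+1$ and $d=3$.
\end{proof}

\subsection{Arbitrary genus}

\begin{thm}\label{thm-O}
Assume that $p$ is odd, that $g\geq 2$ and that $J\neq\{1\}$. Then $\RR^1\pi_{J\star}\OO_{X_J}\neq 0$ and $\pi_{J\star}\OO_{X_J}$ is not locally free. The same holds for $\pi_1:Y_1\to X$.
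\end{thm}

\begin{proof}
By \eqref{eq-gen}, the sheaf $\OO_Y$ is a direct summand of the direct image of $\OO_{Y_1}$. Using this and Lemma \ref{lem-summand}, we may assume that $J=\{j\}$ with $2\leq j\leq g$. We write $f=\pi_J$.

Let $x\in X(k)$ be a point with abelian variety $A_0\times A'$, where $A_0$ is a principally polarized superspecial surface and $A'$ is principally polarized and ordinary of dimension $g-2$. Every subgroup of the $p$-torsion is a product $H\times H'$ with $H\subset A_0[p]$ and $H'\subset A'[p]$. There are finitely many possible $H'$, and by Proposition \ref{prop-fibres} the isotropic $H$ form finitely many families of dimension at most one. Hence $\dim f^{-1}(x)\leq 1$.

Fix a multiplicative subgroup $H'\subset A'[p]$ of order $p^{j-2}$; it is isotropic. The map $H\mapsto H\times H'$ is a closed immersion into $f^{-1}(x)$ of the scheme of Lagrangian subgroups of $A_0[p]$. That scheme has $\HH^1(\OO)\neq 0$ by the proof of Proposition \ref{prop-O-two}. So $\HH^1(f^{-1}(x),\OO)\neq 0$, and $\RR^1f_\star\OO$ is non-zero at $x$ by Lemma \ref{lem-top}.

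Suppose now that $f_\star\OO$ is free on an affine neighbourhood $U$ of $x$. Let $E\subset f^{-1}(U)$ be the closed set of points which are not isolated in their fibre. It is disjoint from $X_J^\circ$, so it has codimension at least $2$ by \eqref{eq-codim}. The fibres of $E\to f(E)$ have positive dimension, so $f(E)$ has codimension at least $3$ in the regular scheme $U$. Put $U'=U\setminus f(E)$. The map $f$ is finite over $U'$, and therefore
$$\HH^1(f^{-1}(U'),\OO)=\HH^1(U',f_\star\OO)=\HH^2_{f(E)}(U,f_\star\OO)=0.$$
The complement of $f^{-1}(U')$ in $f^{-1}(U)$ is also disjoint from $X_J^\circ$, so it has codimension at least $2$. As $X_J$ is normal, $\HH^1(f^{-1}(U),\OO)$ injects into $\HH^1(f^{-1}(U'),\OO)$. Thus $\RR^1f_\star\OO$ vanishes on $U$, a contradiction.
\end{proof}

\begin{coro}\label{coro-lift}
Under the assumptions of Theorem \ref{thm-O}, for every sufficiently large $\kappa$ there is a section of $\lambda^\kappa$ on $X_J\otimes_Wk$ which does not lift to $X_J$.
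\end{coro}

\begin{proof}
The sheaf $\RR^1\pi_{J\star}\OO_{X_J}$ is non-zero and killed by a power of $p$, so its $p$-torsion $\mathscr{T}$ is non-zero. By flatness there is an exact sequence
$$\pi_{J\star}\OO_{X_J}\to\pi_{J\star}\OO_{X_J\otimes k}\to\mathscr{T}\to 0.$$
Since $\lambda$ is ample on $X$, the middle term twisted by $\lambda^\kappa$ is globally generated for all large $\kappa$. Some section then has non-zero image in $\mathscr{T}\otimes\lambda^\kappa$, and it does not lift.
\end{proof}

\section{The dualizing sheaf}\label{sec-omega}

We return to $g=2$ and to the notation of Section \ref{sec-fibres}.

\subsection{Vanishing for Oort--Tate line bundles}

\begin{proposition}\label{prop-vanishing}
Let $m\geq n\geq 0$ be integers with $m\geq p$, and let $\MM=\LL_1^m\otimes\LL_2^n$. Then $\RR^i\pi_\star\MM=0$ for all $i>0$.
\end{proposition}

By Lemma \ref{lem-top} and Proposition \ref{prop-fibres}, we have to show that $\HH^1(Y_x,\MM)=0$ when $x\in X(k)$ has $p$-rank $0$. We fix such a point. The fibre $Y_x$ need not be generically reduced, and we first replace it by a smaller scheme. Let $Z\subset Y_x$ be the zero scheme of $a_1$. It has the same points as $Y_x$, and it contains the lines $L_\alpha$ and $\Sigma$ when they occur.

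\begin{lem}\label{lem-Z}
The scheme $Z$ has the following properties.
\begin{enumerate}
\item If $\HH^1(Z,\MM)=0$, then $\HH^1(Y_x,\MM)=0$.
\item The map $\rho:Z\to S_x$ is a closed immersion over $S_x\setminus\{o\}$. In particular $Z$ is reduced at the generic point of every $L_\alpha$.
\item If $x$ is superspecial, the scheme-theoretic fibre of $Z\to S_x$ over $o$ is $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ideal $\Is$ of $Z$ in $Y_x$ is nilpotent. It is the image of $a_1:\LL_1^{p-1}\to\OO_{Y_x}$, so it is generated by global sections by Lemma \ref{lem-OT} (1). Each $\Is^r\MM/\Is^{r+1}\MM$ is therefore a quotient of a sum of copies of $\MM|_Z$, and so has no $\HH^1$.

(2) As $\rho$ is proper, it suffices to show that it is a monomorphism over $S_x\setminus\{o\}$. A connected group of order $p^2$ with two-dimensional Lie algebra is killed by Frobenius. So over this open set the fibres of $H_2$ have one-dimensional Lie algebra, and by Nakayama's lemma the algebra $\OO_{H_2}$ is locally generated by one element $t$ of its augmentation ideal. Let $H_1\subset H_2$ be a subgroup of order $p$ with $a_1=0$, after any base change. Then $t^p=0$ on $H_1$, so $\OO_{H_1}$ is a quotient of $\OO_{H_2}/(t^p)$. The latter module is generated by $p$ elements and the former is locally free of rank $p$, so they are equal. Hence $H_2$ determines $H_1$. The second assertion follows from Proposition \ref{prop-fibres} (4).

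(3) This is Lemma \ref{lem-OT} (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-vanishing}]
By Lemma \ref{lem-Z} (1) it is enough to prove that $\HH^1(Z,\MM)=0$.

If $x$ is not superspecial, then $Z$ is finite, or is supported on a single line $L_\alpha$ and generically reduced. In the second case $\HH^1(Z,\MM)=\HH^1(\PP^1,\OO(n))=0$ by \eqref{eq-degL}.

Assume from now on that $x$ is superspecial. All sheaves are restricted to $Z$, and $\rho$ denotes the map $Z\to S_x$. By \eqref{eq-degSigma} the degree of $\MM$ on $\Sigma$ is $m-n\geq 0$. Lemmas \ref{lem-top} and \ref{lem-Z} then give $\RR^1\rho_\star\MM=0$. Let $\Fs$ be the image of the restriction map
$$\rho_\star\MM\to\bigoplus_\alpha\MM|_{L_\alpha}=\bigoplus_\alpha\OO_{L_\alpha}(n),$$
the sum being over the $p+1$ special subgroups. By Lemma \ref{lem-Z} (2), this map is surjective away from $o$ and its kernel has finite support. Hence
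$$\HH^1(Z,\MM)=\HH^1(S_x,\rho_\star\MM)=\HH^1(S_x,\Fs).$$
We claim that
\begin{equation}\label{eq-claim}
\Fs\supset\bigoplus_\alpha\OO_{L_\alpha}(n)(-n\cdot o)\simeq\bigoplus_\alpha\OO_{L_\alpha}.
\end{equation}
This will finish the proof, since the subsheaf has no $\HH^1$ and the quotient is supported at $o$.

Fix $\alpha$. To prove \eqref{eq-claim} we need a section of $\MM$ on a neighbourhood of $\Sigma$ in $Z$ which vanishes on $L_\beta$ for all $\beta\neq\alpha$, and whose restriction to $L_\alpha$ has order at most $n$ at $o$. We obtain it as a product of three kinds of sections.

\begin{itemize}
\item The sheaf $\NN=\LL_1\otimes\LL_2$ is trivial on $\Sigma$, so $\RR^1\rho_\star\NN=0$ as above. Near $\Sigma$ the kernel of $\NN\to\NN|_\Sigma$ is a quotient of a sum of copies of $\NN$, by Lemma \ref{lem-Z} (3). Its $\RR^1\rho_\star$ therefore vanishes too. So a generator of $\NN|_\Sigma$ extends to a nowhere vanishing section $u$ of $\NN$ near $\Sigma$.

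\item For $\beta\neq\alpha$, choose an eigenfunction on $\Gamma$ whose restriction to $K\simeq\alpha_p^2$ is a linear form with kernel $\beta$. It defines a section $s_\beta$ of $\LL_1$. The group $H_1$ is constant on each of the lines $L_\alpha$ and $L_\beta$, so $s_\beta$ vanishes identically on $L_\beta$ and nowhere on $L_\alpha$.

\item For $\beta\neq\alpha$, the tangent lines of $L_\alpha$ and $L_\beta$ at $o$ are distinct. So there is $f_\beta\in\OO_{S_x,o}$ which vanishes on $L_\beta$ and has a simple zero on $L_\alpha$.
\end{itemize}

There are $p$ subgroups $\beta\neq\alpha$, and $p\leq m$. We can therefore divide them into two sets $B$ and $B'$ with $|B|\leq m-n$ and $|B'|\leq n$. Pick any $\beta_0\neq\alpha$. Then
$$u^n\cdot s_{\beta_0}^{\,m-n-|B|}\cdot\prod_{\beta\in B}s_\beta\cdot\prod_{\beta\in B'}f_\beta$$
is a section of $\NN^n\otimes\LL_1^{m-n}=\MM$. It vanishes on every $L_\beta$ with $\beta\neq\alpha$, and it has order $|B'|\leq n$ on $L_\alpha$. This proves \eqref{eq-claim}.
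\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm-omega}
Let $g=2$ and let $p$ be any prime. Then $\RR^i\pi_{1\star}\omega_{Y_1}=0$ and $\RR^i\pi_{J\star}\omega_{X_J}=0$ for all $i>0$ and all $J$.
\end{thm}

\begin{proof}
The map $h:Y_1\to Y$ is finite flat, so $h_\star\omega_{Y_1}=\mathscr{H}om(h_\star\OO_{Y_1},\omega_Y)$. By \eqref{eq-gen} and Proposition \ref{prop-dualizing},
$$h_\star\omega_{Y_1}\simeq\pi^\star\omega_X\otimes\bigoplus_{m=p}^{2p-2}\ \bigoplus_{n=1}^{p-1}\LL_1^m\otimes\LL_2^n.$$
Proposition \ref{prop-vanishing} applies to every summand, and the projection formula gives the result for $Y_1$. The summand with $(m,n)=(2p-2,p-1)$ is $\omega_Y$, so the result also holds for $Y$.

For the other $J$, Lemma \ref{lem-summand} gives the vanishing for $i=1$. For $i\geq 2$ it holds because the fibres have dimension at most one.
\end{proof}

\begin{coro}\label{coro-two}
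Let $g=2$. The sheaf $\pi_{J\star}\omega_{X_J}$ has projective dimension at most one, and
$$\mathscr{E}xt^1(\pi_{J\star}\omega_{X_J},\omega_X)\simeq\RR^1\pi_{J\star}\OO_{X_J}.$$
The normalization of $X$ in the generic fibre of $X_{\{2\}}$ is flat over $X$ when $p=2$. When $p$ is odd, it fails to be flat exactly over the superspecial points.
\end{coro}

\begin{proof}
By Theorem \ref{thm-omega} and Grothendieck duality \cite{Hartshorne},
$$\RR\mathscr{H}om(\pi_{J\star}\omega_{X_J},\omega_X)\simeq\RR\pi_{J\star}\OO_{X_J}.$$
The right hand side lies in degrees $0$ and $1$ and $X$ is regular, which gives the first assertion. Wherever $\RR^1\pi_{J\star}\OO_{X_J}$ vanishes, it follows that $\pi_{J\star}\omega_{X_J}$ is locally free, and then so is $\pi_{J\star}\OO_{X_J}$. Conversely, the proof of Theorem \ref{thm-O} shows that for odd $p$ the sheaf $\pi_{\{2\}\star}\OO_S$ is not free near a superspecial point. We conclude with Proposition \ref{prop-O-two}.
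\end{proof}

\end{document}
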